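# THE CAPACITY OF THE RUN-LENGTH-LIMITED BINARY SYMMETRIC CHANNEL HAS NO CLOSED FORM

Claude

*Autonomous unpublished manuscript*

We consider the binary symmetric channel with inputs restricted by a $(d,k)$ run-length-limited constraint. Han and Marcus [*Ann. Appl. Probab.* **19** (2009) 1063–1091] found the first terms of its capacity at small crossover probability. We prove that, for every nontrivial $(d,k)$, the capacity satisfies no algebraic differential equation in the crossover probability on any interval adjoining zero. In particular, it is not elementary, Liouvillian or holonomic, and it has no finite-letter formula. The obstruction is an infinite family of independent logarithms, created by ties in nearest-codeword decoding.

**1. Introduction and background.** Write $|x\oplus y|$ for the Hamming distance between binary words. The *binary symmetric channel* BSC($\varepsilon$) turns a word $x$ of length $n$ into $y$ with probability

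$$W(y|x)=\varepsilon^{|x\oplus y|}(1-\varepsilon)^{n-|x\oplus y|}.$$

A *finite type constraint* $\mathcal S$ is the set of binary words avoiding a finite list of forbidden subwords, and $\mathcal S_n$ is the set of its words of length $n$. We call $\mathcal S$ *mixing* if, for some $m\ge1$, the forbidden words have length at most $m+1$ and any two words of $\mathcal S$ can be joined within $\mathcal S$ by a *connector* of length $m$.

The main example is the *$(d,k)$-RLL constraint* $\mathcal S(d,k)$, in which consecutive 1's are separated by at least $d$ zeros and no run of zeros is longer than $k$. It is mixing whenever $d<k$ (see [14]).

Let $C_n$ be the largest mutual information between input and output over all input distributions on $\mathcal S_n$. The *noisy constrained capacity* is

$$C(\mathcal S,\varepsilon)=\lim_{n\to\infty}C_n/n.$$

Shannon [19] evaluated it in two cases. Without noise, it is the logarithm of a Perron eigenvalue. Without a constraint, it is $\log 2-H(\varepsilon)$, where $H$ is the binary entropy function (logarithms are natural).

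No formula is known when noise and an RLL constraint are both present. There are lower bounds from Markov inputs [23], which converge to capacity as the order grows [4], and upper bounds from duality [20]. Han and Marcus [7] determined $C(\mathcal S,\varepsilon)$ up to an error $O(\varepsilon^2\log^2\varepsilon)$; see also Jacquet and Szpankowski [10]. Later work treats the entropy rate for a fixed input [8], concavity in Markov inputs of fixed order [9], and the erasure channel [13]. The last paper records the common belief that an analytic characterization is intractable. With feedback, by contrast, the capacity for $\mathcal S(1,\infty)$ has an explicit finite-dimensional formula [18].

The impossibility results for capacity that we know of, such as [1, 5], concern specially constructed families of finite-state channels. Our result concerns each of the classical constrained channels individually. Let $\mathbb A=\mathbb R((\varepsilon))[\log\varepsilon]$ be the ring of polynomials in $\log\varepsilon$ whose coefficients are formal Laurent series in $\varepsilon$.

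THEOREM 1.1. *Let $0\le d<k\le\infty$ with $(d,k)\ne(0,\infty)$, and put $C(\varepsilon)=C(\mathcal S(d,k),\varepsilon)$. For every $r$, the function $C$ is $r$ times continuously differentiable on some interval $(0,\varepsilon_r)$, and for every nonzero real polynomial $P$,*

$$P\big(\varepsilon,C(\varepsilon),C'(\varepsilon),\ldots,C^{(r)}(\varepsilon)\big)\ne0\qquad\text{for all sufficiently small }\varepsilon>0.$$

*The same holds for a polynomial in $C,\ldots,C^{(r)}$ whose coefficients are functions with asymptotic expansions in $\mathbb A$, provided these expansions are not all zero.*

The excluded cases are the unconstrained channel and $d=k$, where the capacity is zero.

A function satisfying a nontrivial equation $P=0$ is called *differentially algebraic*. This class contains the elementary, Liouvillian, holonomic and elliptic functions. It is closed under algebraic operations, composition, inversion and indefinite integration [17]. We take it as the meaning of "closed form." The last sentence of the theorem shows that the conclusion survives if the equation may involve $\Gamma(\varepsilon)$, or the output entropy rates of fixed Markov inputs, which have expansions in $\mathbb A$ by [8].

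By a *finite-letter formula* we mean an expression built from $\varepsilon$, real constants and finitely many real variables by arithmetic, $\exp$, $\log$, and suprema and infima over sets defined by equations and inequalities between such expressions. This includes the usual max–min expressions in mutual informations with auxiliary variables on fixed finite alphabets.

COROLLARY 1.2. *For $(d,k)$ as in Theorem 1.1, no finite-letter formula equals $C(\mathcal S(d,k),\varepsilon)$ on an interval $(0,\varepsilon_0)$.*

These statements do not address intervals bounded away from zero.

The mechanism is easily seen for $\mathcal S(1,\infty)$. An isolated run of $2j$ ones in the output has $j+1$ nearest constrained words. The optimal input favors $j-1$ of them over the other two by a factor of about $e^t$, where $t=\varepsilon\log(1/\varepsilon)$. The capacity therefore contains $\log((j-1)e^t+2)$ for every $j$, whereas a differential equation leaves room for only finitely many independent logarithms.

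In Section 2 we expand the capacity in $\varepsilon$ and $t$ and show that the expansion can be differentiated. In Section 3 we give a criterion for differential transcendence, valid for any mixing constraint. In Section 4 we verify it for the RLL constraints. The estimate behind differentiability is proved in the Appendix.

Several tools are borrowed. The dual bound on capacity is standard [6, 20]. Exchanging two configurations where they agree is the idea behind disagreement percolation [21], and the resummation in the Appendix is modeled on the lace expansion [3]. Linearizing a differential equation of least degree is classical. For recent differential transcendence results on the Ising model, which use other obstructions, see [12, 15].

**2. Asymptotics of capacity.** In Sections 2 and 3 and the Appendix, $\mathcal S$ is mixing and $\varepsilon$ is small. The letter $K$ denotes constants, independent of $n$ and $\varepsilon$, that may change from line to line.

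2.1. *Weights and locality.* For a weight $U\geq0$ on $\mathcal S_n$ and a function $G$ of the output, put

$$V(y)=\sum_xU(x)W(y|x),\qquad Z=\sum_xU(x),\qquad \mathbf E_xG=\sum_yW(y|x)G(y).$$

The divergence of $W(\cdot|x)$ from $V/Z$ equals $\log Z-nH(\varepsilon)-\mathbf E_x\log V$. Its average under $U/Z$ is a mutual information, and its maximum bounds $C_n$ from above. Hence

$$(2.1)\qquad \min_{x\in\mathcal S_n}(-\mathbf E_x\log V)\le C_n+nH(\varepsilon)-\log Z\le\max_{x\in\mathcal S_n}(-\mathbf E_x\log V).$$

For a function $G$ on words of all lengths, taken to be zero on the empty word, define

$$\nabla G(x_1^n)=G(x_1^n)-G(x_1^{n-1})-G(x_2^n)+G(x_2^{n-1}).$$

Then $G(x)=\sum_I\nabla G(x_I)$, where $I$ runs over the subintervals of $[1,n]$.

A *potential* is a sequence of functions $\varphi_l:\mathcal S_l\to\mathbb R$. It has *range* $r$ if $\varphi_l=0$ for $l>r$. On each interval $I$ it defines the weight

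$$U_I(x)=\exp\sum_{I'\subseteq I}\varphi_{|I'|}(x_{I'}),$$

and hence $V_I$ and $Z_I$.

We also use cyclic words. Let $\mathcal S_n^\circ$ consist of the words on $\mathbb Z/n$ whose periodic repetition obeys the constraint. A potential of range $r<n$ defines $U^\circ$ on $\mathcal S^\circ_n$ by summation over arcs of length at most $r$. Other cyclic quantities are also marked by a circle.

LEMMA 2.1. *Let $\varphi$ have range $r\ge m$ and let $n\geq 4r$. The following hold with $K$ depending only on $\mathcal S$, $r$ and a bound for $\varphi$.*

1. *If $y$ is at distance $j$ from a word of $\mathcal S_n$, then $|\nabla\log V(y)|\le K^n\varepsilon^{b-3j}$, where $b=\lfloor(n-2)/r\rfloor$.*
2. *Cut $\mathbb Z/n$ into consecutive arcs $J_1,\ldots,J_4$ of length at least $\lfloor n/4\rfloor$, and put $B=J_1\cup J_2\cup J_3$ and $B'=J_3\cup J_4\cup J_1$. If $y$ is at distance $j$ from a word of $\mathcal S^\circ_n$, then, with $b=\lfloor n/(4r)\rfloor$,*

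$$\left|\log\frac{V^\circ V_{J_1}V_{J_3}}{V_BV_{B'}}(y)\right|\le K^n\varepsilon^{b-3j}.$$

PROOF. Both $V_{[1,n]}V_{[2,n-1]}$ and $V_{[1,n-1]}V_{[2,n]}$ are sums over pairs of words. If a pair agrees on $r$ consecutive sites of $[2,n-1]$, exchange the two parts to the right of the first such window. This is a weight-preserving bijection between the pairs in the two sums that have such a window.

Every other pair disagrees in at least $b$ sites, and each disagreement contributes a factor $\varepsilon$. So the two products differ by at most $K^n\varepsilon^b$. Each factor $V$ is at least $K^{-n}\varepsilon^j$, which proves part 1.

For part 2, take words on $B$ and $B'$ that agree on a window in $J_1$ and on a window in $J_3$. Exchange them at the first such window in each arc. This yields, bijectively and with the same weight, a cyclic word together with words on $J_1$ and $J_3$ that agree with it on a window. The remaining terms on both sides are bounded as before. $\square$

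We always have $|\nabla\log V|\le Kn\log(1/\varepsilon)$. Splitting according to whether $3j<b$, part 1 gives

$$(2.2)\qquad \mathbf E_x|\nabla\log V|\le K^n\varepsilon^{b/3}\log(1/\varepsilon),\qquad x\in\mathcal S_n.$$

2.2. *An expansion in two variables.* Let $\Delta(y)$ be the distance from $y$ to $\mathcal S_n$. For $x\in\mathcal S_n$, write

$$\mathbf E_x\Delta=\sum_{i\ge1}\varepsilon^if_i(x).$$

The $f_i$ are integers, and $f_1(x)$ counts the bits whose flip takes $x$ out of $\mathcal S$. Call $s\ge1$ *admissible* if, for each $i<s$, there is a constant $c_i$ with $f_i(x)=c_in+O(1)$ uniformly on $\mathcal S_n$. The value $s=1$ is always admissible.

Fix an admissible $s$. Write $V=\varepsilon^{\Delta}\tilde V$, and define

$$R(x)=\mathbf E_x\log\tilde V-t\sum_{i\ge s}\varepsilon^{i-s}f_i(x).$$

We treat $\varepsilon$ and $t$ as independent variables and put $w=e^t$. The function $R$ is analytic near $\varepsilon=0$, where it equals $\log U(x)-tf_s(x)$. The substitution $t=\varepsilon^s\log(1/\varepsilon)$ gives

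$$(2.3)\qquad \mathbf E_x\log V=R(x)-\log(1/\varepsilon)\sum_{i<s}\varepsilon^if_i(x).$$

Let $\mathcal P$ be the set of monic irreducible real polynomials with no root in $[0,\infty)$. For $p\in\mathcal P$, put $\ell_p(t)=\log p(w)$. Let $\mathcal R$ be the real algebra generated by $t$, $w^{\pm1}$ and all $1/p(w)$ and $\ell_p$. Its elements are analytic functions of $t\in\mathbb R$.

LEMMA 2.2. *There are finite-range potentials $\varphi^{[0]}=t\nabla f_s,\ \varphi^{[1]},\ldots$ with values in $\mathcal R$ such that the following holds for each $N$. For the potential $\sum_{a\le N}\varepsilon^a\varphi^{[a]}$, as power series in $\varepsilon$,*

$$R(x)=O(\varepsilon^{N+1})\ \text{ on every }\mathcal S_n,\qquad R^\circ(x)=O(\varepsilon^{N+1})\ \text{ on }\mathcal S^\circ_n\text{ for all large }n.$$

PROOF. Fix $n$, $t$ and a finite-range potential that is polynomial in $\varepsilon$. We have $\nabla\log V=\nabla\log\tilde V+(\nabla\Delta)\log\varepsilon$, and $\nabla\log\tilde V$ is bounded as $\varepsilon\to0$. So if $3j<b$ in Lemma 2.1(1), then $\nabla\Delta(y)=0$ and $\nabla\log\tilde V(y)=O(\varepsilon^{b-3j})$.

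Averaging over $y$ shows that $\mathbf E_x\nabla\Delta$ and $\mathbf E_x\nabla\log\tilde V$ are $O(\varepsilon^{b/3})$. Thus each $\nabla f_i$ has finite range, and

$$(2.4)\qquad \nabla R=O(\varepsilon^{b/3-s})\quad\text{on }\mathcal S_n.$$

The choice $\varphi^{[0]}=t\nabla f_s$ gives $R=O(\varepsilon)$. Suppose that $\varphi^{[0]},\ldots,\varphi^{[a-1]}$ give $R=O(\varepsilon^a)$. Then $\tilde V(y)\in\mathcal R[[\varepsilon]]$, and its constant term is

$$q_y(w)=\sum_{x\in\mathcal S_n:\ |x\oplus y|=\Delta(y)}w^{f_s(x)}.$$

This Laurent polynomial has no positive root, so $1/q_y$ and $\log q_y$ lie in $\mathcal R$. Hence $R(x)\in\mathcal R[[\varepsilon]]$.

Let $-\varphi^{[a]}$ be the coefficient of $\varepsilon^a$ in $\nabla R$. It has finite range by (2.4). Adding $\varepsilon^a\varphi^{[a]}$ to the potential changes $\nabla R$ by $\varepsilon^a\varphi^{[a]}+O(\varepsilon^{a+1})$, which completes the induction.

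Finally, the argument for (2.4), applied to Lemma 2.1(2), gives

$$R^\circ(x)=R(x_B)+R(x_{B'})-R(x_{J_1})-R(x_{J_3})+O(\varepsilon^{b/3-s}).$$

The cyclic statement follows. $\square$

In particular, for long cyclic words, $U^\circ=w^{f_s^\circ}$ at $\varepsilon=0$. The constant term of $\tilde V^\circ(y)$ is therefore

$$(2.5)\qquad q^\circ_y(w)=\sum_{x\in\mathcal S^\circ_n:\ |x\oplus y|=\Delta^\circ(y)}w^{f^\circ_s(x)}.$$

Take the potential of Lemma 2.2 for some $N$, with range $r\ge m$. Consider the strongly connected graph with vertices $\mathcal S_r$ and edges $\mathcal S_{r+1}$. Give an edge $e$ the weight $\exp\Phi(e)$, where $\Phi(e)=\sum_{l\le r}\varphi_l(e_1^l)$.

The Perron root $\Lambda$ of this weighted graph is simple and analytic near $\varepsilon=0$, and $\frac1n\log Z_{[1,n]}\to\log\Lambda$. At $\varepsilon=0$ it is an algebraic function $\lambda(w)$, independent of $N$ and $r$.

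Let $\mathbb F$ be the field generated by $\mathcal R$, $\lambda$ and $\log\lambda$. Solving the characteristic equation order by order gives

$$\log\Lambda=\sum_{a\le N}\varepsilon^aF_a(t)+O(\varepsilon^{N+1}),\qquad F_a\in\mathbb F.$$

Each $F_a$ is analytic on $\mathbb R$. It does not depend on $N\ge a$, because changing the potential by $O(\varepsilon^{a+1})$ changes $\log\Lambda$ by $O(\varepsilon^{a+1})$.

THEOREM 2.3. *For every $N$, with $t=\varepsilon^s\log(1/\varepsilon)$,*

$$C(\mathcal S,\varepsilon)=-H(\varepsilon)+\log(1/\varepsilon)\sum_{i<s}c_i\varepsilon^i+\sum_{a\le N}\varepsilon^aF_a(t)+O(\varepsilon^{N+1}).$$

PROOF. Use the potential above, which is bounded for $t\in[0,1]$. For each fixed $l$, we have $\nabla R=O(\varepsilon^{N+1})$ on $\mathcal S_l$, uniformly in such $t$. For large $l$, (2.3) gives $\nabla R=\mathbf E_x\nabla\log V$ on $\mathcal S_l$, which is bounded by (2.2).

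Consequently $\sum_l\max_{\mathcal S_l}|\nabla R|=O(\varepsilon^{N+1})$, so $|R|\le Kn\varepsilon^{N+1}$ on $\mathcal S_n$. Substitute (2.3) into (2.1), divide by $n$, and let $n\to\infty$. $\square$

2.3. *Derivatives.* An asymptotic expansion alone cannot prove Theorem 1.1, since differentially algebraic functions approximate any continuous function within any prescribed positive error function [2]. We must also control the derivatives.

Let $U_n$ maximize $\sum_y(V-V\log V)$ over all weights $U\ge0$ on $\mathcal S_n$. It is unique because $W$ is invertible. It is characterized by

$$(2.6)\qquad \mathbf E_x\log V_n\ge0\ \text{ on }\mathcal S_n,\qquad\text{with equality where }U_n(x)>0.$$

Below, $\|\cdot\|$ is the maximum norm.

PROPOSITION 2.4. *There are $c,K,n_0>0$ such that, for all small $\varepsilon$, every $U_n$ is strictly positive and the potential $\varphi=\nabla\log U$ of these weights satisfies*

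$$\sum_ll\|\varphi_l\|\le1,\qquad \|\varphi_l\|\le(K\varepsilon^c)^l\quad\text{for }l>n_0.$$

*Moreover, $\varphi_l\to0$ as $\varepsilon\to0$ for each $l$.*

The proof is in the Appendix.

Identify $\log(1/\varepsilon)$ with $t\varepsilon^{-s}$. This embeds $\mathbb A$ in $\mathbb F((\varepsilon))$, and Theorem 2.3 defines a formal series

$$\hat C\in F+\mathbb A,\qquad\text{where }F=\sum_a\varepsilon^aF_a(t).$$

The operator $D=\varepsilon\,d/d\varepsilon$ acts on such series as

$$D=\varepsilon\partial_\varepsilon+(st-\varepsilon^s)\partial_t.$$

THEOREM 2.5. *For each $j$, the function $C(\mathcal S,\cdot)$ is $j$ times continuously differentiable on some interval $(0,\varepsilon_j)$, and $D^jC$ has the asymptotic expansion $D^j\hat C$.*

PROOF. We use the Landau–Kolmogorov inequality on an interval of length one:

$$(2.7)\qquad \|g^{(j)}\|\le K_j\big(\|g\|+\|g\|^{1/2}\|g^{(2j)}\|^{1/2}\big).$$

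Fix $\varepsilon$ and $l$, and regard $\mathbf E_x\log V$, $x\in\mathcal S_l$, as a function of $u=\log U$ and of the noise parameter $\varepsilon'$. On the complex domain

$$\|u-\log U_l\|\le1/10,\qquad|\varepsilon'-\varepsilon|\le\varepsilon/(10l),$$

each summand of $V$ changes by a factor $e^\zeta$ with $|\zeta|\le1/4$. So the function is holomorphic there and bounded by $B_0=Kl\log(1/\varepsilon)$. It vanishes at the center, by (2.6).

Its derivative $\mathcal K$ with respect to $u$ at the center satisfies

$$\sum_xU_l\,\delta\,\mathcal K\delta=\sum_y\frac{\big(\sum_xU_l(x)\delta(x)W(y|x)\big)^2}{V_l(y)}\ge\frac{(1-2\varepsilon)^{2l}}{Z_l}\sum_xU_l^2\delta^2$$

for real $\delta$. Since $e^{-l}\le U_l\le e^l$, we get $\|\mathcal K^{-1}\|\le K^l$.

By Cauchy's estimates, $u\mapsto u-\mathcal K^{-1}(\mathbf E_x\log V)_x$ is a contraction of a ball of radius $1/(K^lB_0)$ about $\log U_l$, provided $|\varepsilon'-\varepsilon|\le\varepsilon^2K^{-l}$ and $K$ is suitably enlarged. For real $\varepsilon'$, its fixed point is $\log U_l(\varepsilon')$, by (2.6). Thus $\varphi_l$ extends to a bounded holomorphic function on a disc of radius $\varepsilon^2K^{-l}$.

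Rescale this disc and apply (2.7) with Proposition 2.4. We obtain $\|\varphi_l^{(j)}\|\le K_j\varepsilon^{-2j}$ for $l\le n_0$, and

$$\|\varphi_l^{(j)}\|\le K_j\varepsilon^{-2j}K^{jl}(K\varepsilon^c)^{l/2}\qquad\text{for }l>n_0.$$

Consider $\sum_l\varphi_l(x_1^l)$ as a function on one-sided constrained sequences, in the Hölder space with ratio $1/2$. There the $l$th term has norm at most $K2^l\|\varphi_l\|$. So the sum tends to $0$ with $\varepsilon$. For $\varepsilon<\varepsilon_j$, it is a $C^j$ function of $\varepsilon$ whose $i$th derivative is $O(\varepsilon^{-2i})$, $i\le j$.

By (2.1) and (2.6), $C_n+nH(\varepsilon)=\log Z_n$. Hence $C+H(\varepsilon)$ is the topological pressure of this function. Pressure is analytic on the Hölder space of a mixing shift of finite type [16, Chapter 4]. Therefore $C$ is of class $C^j$ on $(0,\varepsilon_j)$, and $D^jC=O(\varepsilon^{-2j})$.

Now let $g$ be the remainder in Theorem 2.3. Then $g=O(\varepsilon^{N+1})$ and $D^{2j}g=O(\varepsilon^{-4j})$. Applying (2.7) in the variable $\log\varepsilon$ gives $D^jg=O(\varepsilon^{N/2-2j})$. Since $N$ is arbitrary, the theorem follows. $\square$

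**3. Differential transcendence of capacity.** We first show how to differentiate with respect to a logarithm.

LEMMA 3.1. *For all but finitely many $p\in\mathcal P$, there is a derivation $\sigma_p$ of $\mathbb F$ with $\sigma_p\ell_p=1$ that annihilates $\mathbb R$, $t$, $w$, $\lambda$, $\log\lambda$ and every $\ell_{p'}$ with $p'\ne p$. It commutes with $d/dt$.*

PROOF. Exclude the finitely many $p$ having a root at which some branch of $\lambda$ is singular or zero. Let $\mathbb F_p$ be the field generated by the functions to be annihilated, so that $\mathbb F=\mathbb F_p(\ell_p)$.

Suppose that $\ell_p$ satisfies a polynomial equation over $\mathbb F_p$. Continue the equation to the vicinity of a complex $t_0$ with $p(e^{t_0})=0$. A small loop around $t_0$ fixes the coefficients and adds $2\pi i$ to $\ell_p$. The polynomial then has infinitely many roots, so it is zero.

Thus $\ell_p$ is transcendental over $\mathbb F_p$, and we may take $\sigma_p=\partial/\partial\ell_p$. The field $\mathbb F_p$ is closed under $d/dt$ and contains $\ell_p'$. Hence the commutator of $\sigma_p$ and $d/dt$ vanishes on $\mathbb F_p$ and on $\ell_p$, and so on $\mathbb F$. $\square$

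We let $\sigma_p$ act on $\mathbb F((\varepsilon))$ coefficientwise. It commutes with $D$, annihilates $\mathbb A$, and maps $\mathcal R$ into itself.

Call $p\in\mathcal P$ *persistent* if, for some $j$, there are arbitrarily long cyclic words $y$ such that $\Delta^\circ(y)=j$ and $p$ divides $q^\circ_y$. Let $a(p)$ be the least such $j$.

LEMMA 3.2. *Let $p$ be persistent and not excluded in Lemma 3.1. Then*

$$\sigma_p\hat C=\varepsilon^{a(p)}\rho_p(t)+O(\varepsilon^{a(p)+1}),$$

*where $\rho_p$ is analytic and strictly negative on $\mathbb R$.*

PROOF. Write $a=a(p)$ and $\sigma=\sigma_p$, and use the potential of Lemma 2.2 with $N=a$. Let $\mu(y)$ be the multiplicity of $p$ in $q_y^\circ$. Since $\sigma\log q^\circ_y=\mu(y)$ and $\sigma q_y^\circ=0$,

$$\sigma\log\tilde V^\circ(y)=\mu(y)+\sum_{x'}\frac{U^\circ(x')W(y|x')}{V^\circ(y)}\,\sigma\log U^\circ(x').$$

For large $n$, apply $\sigma$ to $R^\circ=O(\varepsilon^{a+1})$. This gives

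$$\mathbf E_x\mu+(\mathcal K^\circ\sigma\log U^\circ)(x)=O(\varepsilon^{a+1}),$$

where $\mathcal K^\circ$ is a matrix over $\mathbb F[[\varepsilon]]$ that equals the identity at $\varepsilon=0$.

For large $n$, the minimality of $a$ implies $\mu(y)=0$ whenever $|x\oplus y|<a$. Therefore

$$(3.1)\qquad \sigma\log U^\circ(x)=-\varepsilon^a\sum_{y:\,|x\oplus y|=a}\mu(y)+O(\varepsilon^{a+1}).$$

The sum is nonnegative, and it is positive for some arbitrarily long $x$.

The left side of (3.1) is the sum of $\sigma\Phi$ along a closed walk in the graph of Section 2.2. Any simple cycle can be repeated to form a long closed walk, and any closed walk decomposes into simple cycles. So each simple cycle $\gamma$ satisfies

$$\sum_{e\in\gamma}\sigma\Phi(e)=-\varepsilon^aM_\gamma+O(\varepsilon^{a+1}),$$

where the $M_\gamma$ are nonnegative constants, not all zero.

The perturbation formula for a simple eigenvalue gives

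$$\sigma\log\Lambda=\sum_e\nu(e)\,\sigma\Phi(e),$$

where $\nu$ is the stationary edge distribution determined by the Perron eigenvectors. Each coefficient of $\nu$ in $\varepsilon$ is a circulation, hence a linear combination of simple cycles. So $\sigma\log\Lambda=O(\varepsilon^a)$, and only $\nu|_{\varepsilon=0}$ contributes at order $a$.

For real $t$, this circulation is analytic in $t$ and strictly positive on every edge. It is therefore a combination of all the simple cycles with strictly positive coefficients. This proves that $\rho_p<0$. $\square$

THEOREM 3.3. *Suppose that, for some admissible $s$, infinitely many $p\in\mathcal P$ are persistent. Then $\hat C,D\hat C,D^2\hat C,\ldots$ are algebraically independent over $\mathbb A$, and the conclusions of Theorem 1.1 hold for $C(\mathcal S,\varepsilon)$.*

PROOF. Each $F_a$ involves finitely many $\ell_p$, so it is annihilated by all but finitely many $\sigma_p$. By Lemma 3.2, the integers $a(p)$ are therefore unbounded.

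Suppose that $P(\hat C,\ldots,D^r\hat C)=0$, where $P\in\mathbb A[Y_0,\ldots,Y_r]$ is nonzero and has least total degree. By minimality, the series

$$u_i=\frac{\partial P}{\partial Y_i}(\hat C,\ldots,D^r\hat C)$$

are not all zero. Applying $\sigma_p$ to the relation gives

$$(3.2)\qquad \sum_iu_i\,D^i(\sigma_p\hat C)=0.$$

Let $\varepsilon^v$ be the lowest power of $\varepsilon$ occurring in any $u_i$, and let $u_{i,0}(t)$ be its coefficient in $u_i$. These functions are analytic on $\mathbb R$ and do not depend on $p$. The coefficient of $\varepsilon^{v+a(p)}$ in (3.2) is

$$\sum_iu_{i,0}(t)\,\big(a(p)+st\,\partial_t\big)^i\rho_p(t)=0.$$

Divide by the largest power of $t$ dividing all the $u_{i,0}$, and set $t=0$. Since $\rho_p(0)\ne0$, the integer $a(p)$ is a root of a nonzero polynomial that does not depend on $p$. This contradicts unboundedness.

Now consider an expression as in Theorem 1.1. It can be rewritten as a polynomial in $C,DC,\ldots,D^rC$ whose coefficient expansions are not all zero. By Theorem 2.5 and what we have just proved, it has an expansion $\sum_a\varepsilon^aG_a(t)$, where the $G_a$ are analytic and not all zero.

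Expand each $G_a$ at $t=0$. The monomials $\varepsilon^at^b=\varepsilon^{a+sb}\log^b(1/\varepsilon)$ have pairwise different orders of magnitude, and only finitely many share a given power of $\varepsilon$. So the expression is asymptotic to a nonzero multiple of one of them, and it does not vanish for small $\varepsilon$. $\square$

**4. Binary symmetric channel with run-length-limited input.** It remains to exhibit persistent polynomials. A *gap* of a cyclic word is the number of zeros between two consecutive 1's.

THEOREM 4.1. *For each $(d,k)$ in Theorem 1.1, infinitely many polynomials are persistent for $\mathcal S(d,k)$, with $s=1$ if $k>2d$ and $s=2$ if $k\le2d$.*

PROOF. For each $j\ge2$ we construct arbitrarily long cyclic words $y$ with $\Delta^\circ(y)=j$ for which, up to a power of $w$,

$$(4.1)\qquad q_y^\circ(w)=j-1+w^{e_0}+w^{e_1}.$$

Here $e_0\neq0$ and $e_1$ do not depend on $j$ or on the length. The polynomial (4.1) has a nonzero root, and different values of $j$ have no root in common. So this will prove the theorem.

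When $s=1$, we have $f_1^\circ=n-\Gamma$, where $\Gamma$ counts the flips that preserve the constraint. In terms of the gaps $g_i$,

$$(4.2)\qquad \Gamma=\sum_i(g_i-2d)^++\#\{i:g_i+g_{i+1}\le k-1\}.$$

*The case $d=0$.* Let $y$ consist of a run of $(j+1)(k+1)-2$ zeros and a long run of ones. The zeros contain $j$ disjoint forbidden words. The nearest constrained words insert $j$ ones, leaving one gap $k-1$ and $j$ gaps $k$.

There are $j+1$ such words. By (4.2), $\Gamma$ is larger by one exactly when the short gap is first or last. This gives (4.1) with $e_0=e_1=-1$.

*The construction for $d\ge1$.* Take the cyclic sequence of gaps

$$g,\ o,\ d,\ d,\ \ldots,\ d,$$

with $g\in[d,k]$, $o\in[d,k-1]$ and at least $j+5$ final terms $d$. Number the gaps so that $o$ is gap $0$. For $0\le i\le j$, let $x^{(i)}$ be obtained by lengthening gap $i$ by one, keeping the 1 before gap $0$ in place.

These words differ only in the positions of $j$ consecutive 1's, each of which occupies one of two adjacent sites. Let $y$ have a 1 at both sites of each pair and agree with the $x^{(i)}$ elsewhere.

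The pairs are disjoint forbidden words, so $\Delta^\circ(y)=j$, and a nearest word keeps one 1 from each pair and changes nothing else. Keeping the right 1 of a pair and the left 1 of the next pair creates a gap $d-1$. Hence the nearest words are exactly $x^{(0)},\ldots,x^{(j)}$.

In each case below, $f_s^\circ+\Gamma$ is constant, where $\Gamma$ is a sum of functions of at most $s+1$ consecutive gaps, and $o=d$ when $s=2$. Thus $\Gamma(x^{(i)})$ is the same for all $i\ge2$. By (2.5), formula (4.1) holds with $e_0=\Gamma(x^{(2)})-\Gamma(x^{(0)})$. We need only choose $g$ and $o$ so that $e_0\neq0$.

*The case $d\ge1$, $k>2d$.* If $k=\infty$, take $g=d$ and $o=2d$. Then (4.2) gives $e_0=-1$. If $k<\infty$, take $o=d$. Then

$$e_0=\mathbf 1[g+d=k-1]-\mathbf 1[2d=k-1].$$

Choose $g=k-d-1$ if $k>2d+1$, and $g=d+1$ if $k=2d+1$.

*The case $d<k\le2d$.* No gap can be split and no two gaps can be merged, so every single flip away from the ends of a word violates the constraint. Hence $s=2$ is admissible. Moreover $f_2^\circ=-\Gamma$, where

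$$\Gamma(x)=\sum_{\{i,i'\}}\big(2-\Delta^\circ(x\text{ with bits }i,i'\text{ flipped})\big).$$

A pair contributes $2$ if flipping it preserves the constraint. It contributes $1$ if it lies in a triple whose flip preserves the constraint. These possibilities exclude each other, since no two constrained words are at distance one.

Compare $x$ with another constrained word. Between consecutive 1's common to both, either neither word has a 1 or both do. So a change of two or three bits is one of the following moves.

- *One 1 is replaced by one.* Let $\omega(T)=(\min(T-2d,2k-T)+1)^+$ be the number of ordered pairs of allowed gaps with total $T$. A 1 between gaps of total $T$ has $\omega(T)-1$ alternative positions.
- *Two consecutive 1's are replaced by one.* If the three surrounding gaps have total $T$, there are $\omega(T+1)=(2k-T)^+$ choices. The new 1 lies strictly between the old two, because $k\le2d$. These triples contain $\psi(T)$ pairs in all, where $\psi(T)=2(2k-T)+1$ for $T<2k$ and $\psi(T)=0$ otherwise.
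- *One 1 is replaced by two.* The new 1's lie on either side of the old one. These triples contain $\chi(g_i,g_{i+1})\ge0$ pairs in all, a number depending only on the two surrounding gaps. It is zero unless $g_i+g_{i+1}\ge3d+1$.

Within each of the last two types, a pair determines which 1's of $x$ are removed. No pair belongs to both types, since otherwise three consecutive gaps would have total at least $4d+1$ and less than $2k$. Therefore

$$\Gamma=\sum_i\big[2\omega(g_i+g_{i+1})-2+\chi(g_i,g_{i+1})+\psi(g_i+g_{i+1}+g_{i+2})\big].$$

Take $o=d$, and write $\delta h(T)=h(T+1)-h(T)$. Then

$$-e_0=2\big[\delta\omega(g+d)-\delta\omega(2d)\big]+\chi(g,d+1)+2\big[\delta\psi(g+2d)-\delta\psi(3d)\big].$$

If $2k\ge3d+2$, take $g=2k-2d-1$, which lies in $[d+1,k-1]$. This gives $-e_0=0+0+2(-3+2)=-2$.

If $2k=3d+1$, take $g=k$. This gives $-e_0=-4+\chi(k,d+1)+6>0$.

If $2k\le3d$, take $g=k$. Then $k<2d$, so $\chi(k,d+1)=0$ and $-e_0=-4$. $\square$

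Theorem 1.1 follows from Theorems 3.3 and 4.1.

PROOF OF COROLLARY 1.2. A finite-letter formula defines a function in the real exponential field. By Wilkie's theorem [22], in the form given in [11], such a function is piecewise implicitly defined. That is, on some interval $(0,\varepsilon_1)$ it is a coordinate of a smooth nonsingular solution $z(\varepsilon)$ of a square system of polynomial equations in $\varepsilon$, $z$ and their exponentials.

Implicit differentiation shows that the finitely generated field $\mathbb R(\varepsilon,e^\varepsilon,z_1,e^{z_1},\ldots)$ is closed under differentiation. So the function and its derivatives are algebraically dependent, contrary to Theorem 1.1. $\square$

## APPENDIX

We prove Proposition 2.4 by induction on the block length. Inverting the channel on $n$ sites costs a factor $K^n$ in the maximum norm, and an induction in that norm would pay this cost repeatedly. We therefore use a quadratic norm on the output, in which the cost arises only at the ends and overlaps of intervals.

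*Setting up the induction.* Let $\hat U_n$ be the weight defined by $\varphi_1,\ldots,\varphi_{n-1}$, with corresponding $\hat V_n$ and $\hat Z_n$. Put

$$b_n^2=\sum_y\frac{(V_n(y)-\hat V_n(y))^2}{Z_nV_n(y)}.$$

Let $M=3m+4$ and $\tau=\varepsilon^{4M}$. Take the potential of Lemma 2.2 with $s=1$ and $N=4M+1$, and let $L>2m$ be at least its range. Set

$$L_1=L+m(m+1)+1,\qquad L_2=8L(2M+1),\qquad n_0=8L(5M+1)+2L_1,$$

and $\eta=\varepsilon^c$ with $c=1/(4n_0)$. From now on $K$ may depend on these constants.

For fixed $l$, the derivative of $R$ with respect to $\log U$ is the identity at $\varepsilon=0$. By the implicit function theorem and (2.6), $U_l$ is positive for small $\varepsilon$, and $\varphi_l$ is within $O(\varepsilon^{N+1})$ of the potential just chosen. Thus $\varphi_l\to0$, and

$$(\mathrm A.1)\qquad \sum_{L<l\le n_0}b_l\eta^{-l}=O(\varepsilon\tau).$$

Now let $n>n_0$, and assume that

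$$(\mathrm A.2)\qquad U_l>0\ \ (l<n),\qquad\sum_{l<n}l\|\varphi_l\|\le1,\qquad\sum_{L<l<n}b_l\eta^{-l}\le\tau.$$

The *posterior* on an interval is the probability measure proportional to $U(x)W(y|x)$. We use three facts.

- **(F1)** The terms of the potential on intervals meeting a set $J$ sum to at most $|J|$ in absolute value. Flipping $j$ bits of $y$ changes any $V(y)$ by a factor at most $\varepsilon^{-j}$.

- **(F2)** If the last $L_1-1$ bits of $y$ form a word of $\mathcal S$, the posterior probability that $x$ differs from $y$ in the last $L$ sites is at most $K\varepsilon$. The same holds at the left end.

  To see this, take such an $x$ and look at the preceding $m(m+1)$ sites. If $x=y$ on $m$ consecutive sites among them, replace $x$ by $y$ from there on. Otherwise $x$ has at least $m+1$ errors there; replace its last $L_1-1$ bits by a connector followed by the remaining bits of $y$. Either change removes at least one error, changes $U$ by a bounded factor, and is boundedly many-to-one.

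- **(F3)** Let $Q\subseteq I$ be intervals with $|I|<n$, and let $\xi$ be a word on $I\setminus Q$. Put

  $$G(\xi,y_Q)=\sum_{x_Q}(U_I-\hat U_I)(\xi,x_Q)\,W(y_Q|x_Q),$$

  where weights are zero outside $\mathcal S$. Then

  $$\sum_{y_Q}\frac{G(\xi,y_Q)^2}{V_I(\xi,y_Q)}\le K^{|I\setminus Q|}Z_I\,b_{|I|}^2.$$

  Indeed, $G=\sum_{y'}W^{-1}(\xi,y')(V_I-\hat V_I)(y',y_Q)$, where $W^{-1}$ inverts the channel on $I\setminus Q$. We have $|W^{-1}(\xi,y')|\le K^{|I\setminus Q|}\varepsilon^{|\xi\oplus y'|}$. Now apply Cauchy–Schwarz and (F1).

*Step 1: A variational bound.* Write $V_-$, $V_+$ and $V_0$ for $V_I$ with $I=[1,n-1]$, $[2,n]$ and $[2,n-1]$, respectively. Put $V^*=V_-V_+/V_0$. By (A.2) and (2.6), $\mathbf E_x\log V^*=0$ on $\mathcal S_n$.

For positive functions let $\mathrm{KL}(A\|B)=\sum(A\log(A/B)-A+B)$. By (2.6),

$$\mathrm{KL}(\hat V_n\|V^*)-\mathrm{KL}(\hat V_n\|V_n)-\mathrm{KL}(V_n\|V^*)=\sum_x(\hat U_n-U_n)(x)\,\mathbf E_x\log V_n\ge0.$$

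The ratios of $\hat V_n$ and $V_\pm$ to $V_0$ lie between $\varepsilon^2/K$ and $K$, so $|\log(\hat V_n/V^*)|\le K\log(1/\varepsilon)$. It follows that

$$\sum_y\Big(\sqrt{V_n}-\sqrt{\hat V_n}\Big)^2\le\mathrm{KL}(\hat V_n\|V_n)\le\mathrm{KL}(\hat V_n\|V^*)\le K\hat Z_n\theta_n^2,$$

where

$$\theta_n^2=\frac{\log(1/\varepsilon)}{\hat Z_n}\sum_y\frac{(\hat V_n-V^*)^2}{\max(\hat V_n,V^*)}.$$

Suppose that $\theta_n\le\eta^n$, as we shall prove. Then $\sum_y|V_n-\hat V_n|\le K\hat Z_n\theta_n$. Inverting $W$ and using $\hat U_n\ge K^{-n}\hat Z_n$ gives $|U_n/\hat U_n-1|\le K^n\theta_n\le1/2$. Therefore

$$(\mathrm A.3)\qquad U_n>0,\qquad\|\varphi_n\|\le K^n\theta_n,\qquad b_n\le K\theta_n.$$

*Step 2: Expansion over long intervals.* The products $\hat V_nV_0$ and $V_-V_+$ are sums over pairs of words $(x,x')$ with domains $([1,n],[2,n-1])$ and $([1,n-1],[2,n])$, respectively. In both, the potential contributes $\exp\sum_I\Psi_I$. Here $I$ runs over the proper subintervals of $[1,n]$, and $\Psi_I$ is the sum of $\varphi_{|I|}$ over those of the two words whose domain contains $I$.

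Call $I$ *long* if $|I|>L$. Expand $\prod_{I\text{ long}}(1+(e^{\Psi_I}-1))$, and group the resulting sets of intervals by their maximal elements under inclusion. This gives

$$\exp\sum_{I\text{ long}}\Psi_I=\sum_{\mathcal A}\ \prod_{I\in\mathcal A}(1-e^{-\Psi_I})\ \exp\sum_{I'}\Psi_{I'}.$$

The outer sum is over families $\mathcal A$ of long intervals, none containing another. The last sum is over the long intervals contained in some member of $\mathcal A$.

Fix $\mathcal A$. A window of $L$ consecutive sites in $[2,n-1]$ is *free* if no member of $\mathcal A$ extends beyond it on both sides. Pairs that agree on a free window cancel between the two products, by exchanging the parts to the right of the first such window. Hence

$$\hat V_nV_0-V_-V_+=\sum_{\mathcal A}(T_{\mathcal A}-T'_{\mathcal A}),$$

where each term sums over the pairs that disagree somewhere in every free window.

Let $T$ be either term, and let $B,B'$ be the domains of its two words. Write $V_{[1,n]}$ for $\hat V_n$ until the end of Step 4, and put

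$$|||T|||^2=\sum_y\frac{T(y)^2}{\hat Z_n\,V_0(y)\,V_B(y)\,V_{B'}(y)}.$$

By the triangle inequality,

$$(\mathrm A.4)\qquad \theta_n\le\log^{1/2}(1/\varepsilon)\sum_{\mathcal A}\big(|||T_{\mathcal A}|||+|||T'_{\mathcal A}|||\big).$$

*Step 3: A bound for every family.* List $\mathcal A$ from left to right as $I_1,\ldots,I_h$. Let $g$ be the number of uncovered sites, and let $o=\sum_i|I_i\cap I_{i+1}|$. Then $n=\sum_i|I_i|-o+g$. We claim that

$$(\mathrm A.5)\qquad |||T|||\le K^{g+o}\,(K\varepsilon^{-M})^{h+1}\,\varepsilon^{g/(4L)}\prod_ib_{|I_i|}.$$

The *core* $Q_i$ is obtained from $I_i$ by removing its first and last $L_1$ sites and all sites in other members. It is an interval, possibly empty; in that case put $V_{Q_i}=Z_{Q_i}=1$. Let $J$ be the complement of the cores. Both $|J|$ and $\sum_i|I_i\setminus Q_i|$ are at most $K(g+o+h)$. We write $K_*$ for any factor bounded by $K^{g+o+h+1}$.

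Free windows avoid the cores. Every constraint window and every retained term of the potential that meets $Q_i$ lies in $I_i$. So, once the restrictions $\xi,\xi'$ of the two words to $J$ are fixed, the sums over the cores factorize.

Write $1-e^{-\Psi_{I_i}}$ as a sum of at most two terms. In each, one *marked* word carries the factor $1-e^{-\varphi_{|I_i|}}$ and the other carries a bounded positive factor. Up to a factor $K^{|I_i\setminus Q_i|}$, the marked word contributes the function $G=G_i$ of (F3) in absolute value, and the other contributes at most $V_{Q_i}$.

Put $\gamma_i=\sum_\xi|G_i(\xi,y_{Q_i})|/V_{Q_i}$. By (F1) and (F3),

$$\sum_{y_{Q_i}}V_{Q_i}\gamma_i^2\le K^{|I_i\setminus Q_i|}Z_{Q_i}b_{|I_i|}^2.$$

Let $j$ be the sum, over the components of $J\cap[2,n-1]$, of the distance from $y$ to $\mathcal S$ on that component. Each of $\xi,\xi'$ has at least $j$ errors. The uncovered sites contain at least $e=(g/L-2(h+1))^+$ disjoint free windows, each of which forces an error in one of the words. Thus

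$$|T(y)|\le K_*\,\varepsilon^{\max(2j,e)}\prod_iV_{Q_i}^2\gamma_i.$$

For the denominators, choose arbitrary constrained words on the cores and nearest words on the components of $J\cap[2,n-1]$. Overwrite $m$ sites next to each end of a core by a connector, and extend to the sites $1$ and $n$ if needed. This shows that each of $V_0$, $V_B$, $V_{B'}$ is at least

$$K_*^{-1}\,\varepsilon^{\,j+2m(h+1)+2}\prod_iV_{Q_i}.$$

It also shows that $\hat Z_n\ge K_*^{-1}\prod_iZ_{Q_i}$. Since $2\max(2j,e)-3j\ge e/2$, summing over $y$ proves (A.5).

*Step 4: One interval covering almost everything.* When $\mathcal A=\{I\}$ and $g<L_2$, we need the sharper bound

$$(\mathrm A.6)\qquad |||T|||\le K\varepsilon^{1/2}b_{|I|}.$$

Here $J$ consists of two end segments of bounded length. Since $I\ne[1,n]$, the first or the last window of $[2,n-1]$ is free; fix one that is.

Consider the term in which the marked word has domain $B\supseteq I$. Fix its restriction $\xi$ to $J\cap B$; there are boundedly many choices. Let $\beta(y)$ be the posterior probability, on $B'$, of disagreeing with $\xi$ in the chosen window. By (F1), this part of $T$ is at most

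$$K\,W(y_{J\cap B}|\xi)\,|G(\xi,y_Q)|\,\beta(y)\,V_{B'}(y)$$

in absolute value.

Let $j$ be the number of sites of $J\cap B$ at which $y\ne\xi$. Then $W(y_{J\cap B}|\xi)\le\varepsilon^j$, and

$$V_B(y)\ge\varepsilon^jV_B(\xi,y_Q)\ge\varepsilon^jV_I(\xi,y_Q)/K.$$

For the last inequality, (F2) shows that at least half of $V_I(\xi,y_Q)$ comes from words agreeing with $\xi$ on the first and last $L$ sites of $I$. Those words extend by $\xi$ to $B$.

Discarding the sites $1$ and $n$ gives $V_{B'}\le KV_0$. If $j=0$, the same operation and (F2) give $\beta V_{B'}\le K\varepsilon V_0$. So in every case

$$\frac{\big(W(y_{J\cap B}|\xi)\,G\,\beta\,V_{B'}\big)^2}{V_0V_BV_{B'}}\le K\varepsilon\,\frac{G(\xi,y_Q)^2}{V_I(\xi,y_Q)}.$$

Now (F3) and $Z_I\le K\hat Z_n$ prove (A.6).

*Step 5: Summation.* Multiply (A.4) by $\eta^{-n}$, and sum over all block lengths from $n_0+1$ up to the current one.

A family and its block length are determined by the lengths $|I_i|$ and by $h+1$ offsets, each an uncovered stretch or an overlap. After multiplication by $\eta^{-n}$, the bound (A.5) assigns a factor at most $K\varepsilon^{1/(8L)}$ to each uncovered site, $K\eta$ to each unit of overlap, and $b_{|I_i|}\eta^{-|I_i|}$ to each interval. The sum over each offset is bounded. By (A.2), the contributions are as follows.

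- For $h=0$: $O(\varepsilon^{-M}\varepsilon^{n_0/(8L)})=O(\varepsilon\tau)$.
- For $h=1$ and $g\ge L_2$: $O(\varepsilon^{-2M}\varepsilon^{L_2/(8L)}\tau)=O(\varepsilon\tau)$.
- For $h=1$ and $g<L_2$, by (A.6): $O(\varepsilon^{1/2}\eta^{-L_2}\tau)=O(\varepsilon^{1/4}\tau)$.
- For $h\ge2$: at most $\sum_{h\ge2}(K\varepsilon^{-M})^{h+1}\tau^h=O(\varepsilon^M\tau)$.

Thus, with $K$ independent of $n$,

$$\sum_{n_0<l\le n}\theta_l\eta^{-l}\le K\varepsilon^{1/4}\log^{1/2}(1/\varepsilon)\,\tau.$$

In particular $\theta_n\le\eta^n$, so (A.3) applies and $\|\varphi_n\|\le(K\eta)^n$. Together with (A.1) and the fact that $\varphi_l\to0$ for $l\le n_0$, this gives (A.2) with $n+1$ in place of $n$, for all $\varepsilon$ below a threshold independent of $n$. The proposition follows. $\square$
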